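\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title[Steady turbulent flows with unbounded eddy viscosities]{Existence and regularity for the steady one-equation model of turbulence with unbounded eddy viscosities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the stationary Navier--Stokes equations coupled to the equation for the turbulent kinetic energy $k$ in a three-dimensional domain with no-slip walls. The eddy viscosity and the eddy diffusivity are unbounded functions of $k$. For forces of arbitrary size we prove that weak solutions exist, and that every weak solution is smooth in the interior if the force is smooth. The result covers viscosities of order $k^\alpha$ and diffusivities of order $k^\beta$ whenever $0\leq\alpha<1+\beta$ and $\beta\geq0$. For a smaller class of coefficients, which contains Prandtl's square root law, we construct solutions that are regular up to the boundary. In particular, their turbulent kinetic energy is bounded.
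\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with existence and regularity for the stationary one-equation model of turbulence
\begin{equation}\label{eq:sys}
\begin{cases}
-\divv(\nu(k)Du)+u\cdot\nabla u+\nabla p=f,\qquad \divv u=0&\mbox{in }\Omega,\\
-\divv(\mu(k)\nabla k)+u\cdot\nabla k+e(k)=P(k)|Du|^2&\mbox{in }\Omega,\\
u=0,\qquad k=k_0&\mbox{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^3$ is a bounded smooth domain, $u$ is the mean velocity, $Du$ is its symmetric gradient, $k\geq0$ is the turbulent kinetic energy and $k_0\geq0$ is a constant. The standard coefficients, which go back to Prandtl \cite{Pr}, are
\begin{equation}\label{eq:prandtl}
\nu(k)=\nu_0+\nu_1\sqrt k,\qquad \mu(k)=\mu_0+\mu_1\sqrt k,\qquad e(k)=e_1k^{\frac32},\qquad P(k)=\nu_1\sqrt k\quad\mbox{or}\quad P=\nu,
\end{equation}
with positive constants $\nu_0,\nu_1,\mu_0,\mu_1,e_1$. For $e=0$ and $P=\nu$, \eqref{eq:sys} is the steady Navier--Stokes--Fourier system for an incompressible fluid of temperature $k$.

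If $\nu$ and $\mu$ are bounded, the existence of weak solutions for models of this type is well understood, see \cite{L97,CL14}. For \eqref{eq:prandtl} there is a basic obstruction. The source $P(k)|Du|^2$ is a priori only integrable, so that $\nu(k)$ may be unbounded. It is then unclear whether $u$ is an admissible test function, and approximations may produce a defect measure in the equation for $k$. This problem was studied for a scalar simplification of \eqref{eq:sys} by Gallou\"et, Lederer, Lewandowski, Murat and Tartar \cite{GLLMT}, who also asked whether $k$ is bounded. We address both existence and boundedness for the full system.

To describe the admissible coefficients, we set
$$
W(s):=\int_0^s\mu(t)\,dt,\qquad \gamma(s):=\frac{\nu'(s)W(s)}{\nu(s)\mu(s)}=\frac{d\log\nu}{d\log W}.
$$

\begin{assumption}\label{ass}
The functions $\nu,\mu,P,e$ are continuous on $[0,\infty)$ and smooth on $(0,\infty)$. For some $\Lambda<\infty$ they satisfy
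\begin{equation}\label{ass:1}
\inf\nu>0,\qquad\inf\mu>0,\qquad 0\leq P\leq\nu,\qquad 0\leq e\leq\Lambda W,\qquad \limsup_{s\to\infty}|\gamma(s)|<1.
\end{equation}
\end{assumption}

We denote by $V$ the space of solenoidal fields in $W_0^{1,2}(\Omega,\R^3)$ and use the following notion of solution.

\begin{definition}
A pair $(u,k)$ is a weak solution of \eqref{eq:sys} if
$$
u\in V,\qquad k\geq0,\qquad W(k)-W(k_0)\in W_0^{1,\frac43}(\Omega),\qquad \nu(k)|Du|^2\in L^1(\Omega),
$$
the momentum equation holds when tested with solenoidal fields in $C_c^\infty(\Omega,\R^3)$, and the equation $-\Delta W(k)+u\cdot\nabla k+e(k)=P(k)|Du|^2$ holds in the sense of distributions.
\end{definition}

No energy inequality is required. Our main results are the following two theorems.

\begin{theorem}\label{T:1}
Let Assumption~\ref{ass} hold, and let $f\in L^2(\Omega,\R^3)$ and $k_0\geq0$.
\begin{enumerate}
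\item[(i)] Problem \eqref{eq:sys} has a weak solution. If $P(s)/s\to\infty$ as $s\to0$ and $f$ is not a gradient, the solution can be chosen such that $k>0$ in $\Omega$.
\item[(ii)] Every weak solution satisfies $u\in W^{1,6}_{\rm loc}(\Omega)$ and $W(k)\in W^{2,3}_{\rm loc}(\Omega)$. In particular, $k$ is continuous in $\Omega$. Either $k\equiv0$ or $k>0$ in $\Omega$, and $u,k\in C^\infty(\Omega)$ if $f\in C^\infty(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:2}
In the situation of Theorem~\ref{T:1}, suppose in addition that
\begin{equation}\label{ass:2}
\nu-P\ \mbox{ is constant}\qquad\mbox{and}\qquad 0\leq\gamma\leq\frac{P}{2\nu}\quad\mbox{on }(0,\infty).
\end{equation}
Then the solution in Theorem~\ref{T:1}(i) can be chosen such that $u\in W^{1,6}(\Omega)$ and $W(k)\in W^{2,3}(\Omega)$. In particular, $k\in C(\overline\Omega)$. If $k_0>0$ and $f\in C^\infty(\overline\Omega)$, then $u,k\in C^\infty(\overline\Omega)$.
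\end{theorem}

\begin{remark}
Both theorems apply to \eqref{eq:prandtl}, for all values of the constants and both choices of $P$. Indeed, $W(s)\leq s\mu(s)$ gives $0\leq\gamma(s)\leq\nu_1\sqrt s/(2\nu(s))$. For $\nu=\nu_0+\nu_1k^\alpha$ and $\mu=\mu_0+\mu_1k^\beta$ with $\alpha,\beta\geq0$, we have $\gamma\to\alpha/(1+\beta)$ at infinity. The last condition in \eqref{ass:1} then reads $\alpha<1+\beta$, which is no restriction if $\alpha=\beta$. For $P=\nu=\nu_1(1+k)^\alpha$ and $\mu=\mu_1(1+k)^\beta$, condition \eqref{ass:2} holds if $2\alpha\leq1+\beta$.
\end{remark}

\begin{remark}
The closest earlier results are those of \cite{LL07} and \cite{D08}. Lederer and Lewandowski \cite{LL07} proved existence for the coupling with the Stokes system, when $u$ is periodic, the coefficients are smooth and nondecreasing, and $\nu$ is concave. With Dirichlet conditions for $u$, existence was obtained in \cite{GLLMT,D08,NW12} for models in which $u$ is a scalar function and there is no pressure. For such a model, Dreyfuss \cite{D08} constructed solutions with bounded $k$ when $\mu$ is proportional to $\nu$. His argument starts from the maximum principle for $u$, which is not available for \eqref{eq:sys}. To our knowledge, neither the existence of weak solutions with $k\not\equiv0$ nor the boundedness of $k$ was known for \eqref{eq:sys}--\eqref{eq:prandtl} with large data.
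\end{remark}

The proof of interior regularity uses little of the equation for $k$. Set $w:=W(k)$, $N:=\nu\circ W^{-1}$ and, with a slight abuse of notation,
$$
\nu:=N(w),\qquad S:=Du,\qquad Z:=\sqrt\nu\,S.
$$
With $b=u/\mu(k)$ and $c=e(k)/w$ (and $c=0$ where $w=0$), a weak solution satisfies
\begin{equation}\label{eq:relaxed}
\begin{cases}
-\divv(\nu S)+u\cdot\nabla u+\nabla p=f,\qquad Lw:=-\Delta w+b\cdot\nabla w+cw=h,\\
u\in V,\qquad 0\leq w\in w_0+W_0^{1,\frac43}(\Omega)\ \mbox{ with a constant }w_0\geq0,\\
|b|\leq|u|/\inf\mu,\qquad 0\leq c\leq\Lambda,\qquad 0\leq h\leq|Z|^2,\\
\|Z\|_{L^2(\Omega)}^2+\|f\|_{L^2(\Omega)}+w_0\leq E
\end{cases}
\end{equation}
for some $E<\infty$. Throughout the paper we fix $\theta:=\frac1{16}$.

\begin{proposition}\label{P:int}
Let Assumption~\ref{ass} hold and let $\Omega'\Subset\Omega$. There is $C<\infty$, depending only on $\Omega,\Omega',\Lambda,E$ and the functions $\nu,\mu$, such that every solution of \eqref{eq:relaxed} satisfies
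$$
\|w\|_{C^{\theta}(\Omega')}+\|\nabla u\|_{L^6(\Omega')}\leq C.
$$
\end{proposition}

Let us explain the role of $\gamma$. As in \cite{LL07}, we estimate second derivatives of $u$ with the help of the equation for $k$. Testing the momentum equation with $-\Delta u$ produces
\begin{equation}\label{eq:bochner}
\nabla(\nu S):\nabla S=|\nabla Z|^2-\tfrac14|Z|^2|\nabla\log\nu|^2,
\end{equation}
and $\nabla\log\nu=\gamma\nabla\log w$. Up to lower order terms, $w$ is a positive superharmonic function, and such functions satisfy the classical inequality $\frac14\int\zeta^2|\nabla\log w|^2\leq\int|\nabla\zeta|^2$. Hence \eqref{eq:bochner} is coercive if $\sup|\gamma|<1$. This is only assumed for large $w$. We treat the remaining region by showing that all truncations $\min\{w,K\}$ are H\"older continuous.

At a no-slip wall we can only differentiate in tangential directions, and this argument breaks down. Instead, we differentiate both equations. Under \eqref{ass:2}, the critical terms in the two resulting identities add up to a sum of squares. This bounds the tangential derivatives of $S$ by a power of $M:=1+\max w$. The Sobolev inequality on the surfaces parallel to $\partial\Omega$ then gives $M\leq CM^{15/16}$. The combination of Sobolev inequalities on hypersurfaces with the absorption of a sublinear power of the supremum was used by Bella and Sch\"affner \cite{BS24} for functionals with $(p,q)$-growth, see also \cite{BS21}.

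We do not know whether the conditions on $\gamma$ are optimal. Theorem~\ref{T:2} makes no claim about the boundary behavior of arbitrary weak solutions, and we do not consider coefficients that depend on $x$. For the evolutionary problem with unbounded coefficients we refer to \cite{BLM11,O24}, where the balance for $k$ is obtained as an inequality.

\section{Preliminaries}

We write $\|\cdot\|_q$ for the $L^q$-norm if the domain is clear. The symbol $\lesssim$ stands for an inequality up to a constant that depends only on $\Omega,\Lambda,E$, the functions $\nu,\mu$, and the subdomains, radii and levels $K$ under consideration. By the inequalities of Korn and Sobolev, solutions of \eqref{eq:relaxed} satisfy $\|u\|_{W^{1,2}}+\|b\|_6\lesssim1$.

Since $sN'(s)/N(s)=\gamma(W^{-1}(s))$, there are $K_*\geq1$ and $\gamma_*\in(0,1)$ such that
\begin{equation}\label{eq:Kstar}
|sN'(s)|\leq\gamma_*N(s)\qquad\mbox{for all }s\geq K_*.
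\end{equation}
As $N$ is positive and continuous on $[0,\infty)$, it follows that
\begin{equation}\label{eq:Ngrowth}
\frac{1+s}{1+t}\lesssim\frac{N(t)}{N(s)}\lesssim\frac{1+t}{1+s}\qquad\mbox{for all }0\leq s\leq t.
\end{equation}

\subsection{Linear estimates}\label{S:linear}

We recall the $L^q$-theory of the Stokes system \cite[Chapter IV]{Ga}, which extends to variable viscosities by freezing the coefficient. Let $a\in C(\overline\Omega)$ be positive, let $2\leq q<\infty$, and let $u\in V$ solve $-\divv(aDu)+\nabla p=F$. Then
\begin{equation}\label{eq:stokes}
\|\nabla u\|_q\leq C\|F\|_{W^{-1,q}},
\end{equation}
where $C$ depends on $\Omega$, $q$, the bounds of $a$ and its modulus of continuity. If $a$ is Lipschitz and $F\in L^q$, then $u\in W^{2,q}$. The corresponding interior and higher order statements hold as well. For $F=f-u\cdot\nabla u$ we can apply \eqref{eq:stokes} first with $q=3$ and then with $q=6$. Thus a modulus of continuity for the viscosity bounds $\|\nabla u\|_6$ in terms of $\|u\|_{W^{1,2}}$ and $\|f\|_2$, both globally and in the interior.

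On a ball $B$ we also use the Bogovski\u\i\ operator $\mathcal B$, see \cite[Chapter III]{Ga}. It is a right inverse of the divergence and maps functions in $L^4(B)$ with mean zero continuously into $W_0^{1,4}(B,\R^3)$.

The next lemma is standard. We include a short proof because the dependence of the constants matters.

\begin{lemma}\label{L:green}
Let $b\in L^6(\Omega,\R^3)$, $0\leq c\leq\Lambda$, $h\in L^1(\Omega)$ and $w_0\in\R$. The equation $Lw=h$ has a unique solution in $w_0+W_0^{1,4/3}(\Omega)$, namely
\begin{equation}\label{eq:rep}
w(x)=w_0H(x)+\int_\Omega G(x,y)h(y)\,dy.
\end{equation}
Here $H>0$ on $\overline\Omega$, $\|H\|_{C^1(\overline\Omega)}\leq C$, and
\begin{equation}\label{eq:green}
0\leq G(x,y)\leq C|x-y|^{-1},\qquad|\nabla_xG(x,y)|\leq C|x-y|^{-2}.
\end{equation}
For every $\Omega'\Subset\Omega$ there is $r_0>0$ such that $G(x,y)\geq(8\pi|x-y|)^{-1}$ for $x\in\Omega'$ and $|x-y|<r_0$. The constants depend only on $\Omega,\Omega',\Lambda$ and an upper bound for $\|b\|_6$.
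\end{lemma}

\begin{proof}
For $z\in W^{2,6}\cap W_0^{1,2}$, the Aleksandrov maximum principle \cite[Theorem 9.1]{GT} gives $\|z\|_\infty\leq C\|Lz\|_6$. The Calder\'on--Zygmund estimate for $\Delta$ and interpolation of $\|\nabla z\|_\infty$ then give $\|z\|_{W^{2,6}}\leq C\|Lz\|_6$. By the method of continuity, $L:W^{2,6}\cap W_0^{1,2}\to L^6$ is invertible. A solution of $Lz=0$ in $W_0^{1,4/3}$ belongs to $W^{2,6}$ by a bootstrap argument, which proves uniqueness. We define $H$ by $LH=0$ in $\Omega$ and $H=1$ on $\partial\Omega$. It is positive by the maximum principle and the Harnack inequality \cite{St}.

The Green function $G_0$ of $-\Delta$ satisfies \eqref{eq:green}, see \cite{GW}. Set
$$
G_{i+1}(x,y):=-\int_\Omega G_0(x,z)\big(b(z)\cdot\nabla_z+c(z)\big)G_i(z,y)\,dz.
$$
H\"older's inequality gives successively $|\nabla_xG_i|\leq C|x-y|^{-s_i}$ with $(s_1,\dots,s_5)=(\frac32,1,\frac12,\frac14,0)$, and $|G_i|\leq C|x-y|^{-\min\{s_i,1/2\}}$ for $1\leq i\leq 5$. Thus $L(G_0+\dots+G_5)(\cdot,y)-\delta_y$ is bounded in $L^6$, uniformly in $y$. We obtain $G$ by adding a correction that is bounded in $W^{2,6}\subset C^1(\overline\Omega)$. This proves the upper bounds and $|G-G_0|\leq C|x-y|^{-1/2}$, which implies the lower bound. Finally, $G\geq0$ by the maximum principle.
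\end{proof}

For solutions of \eqref{eq:relaxed} we always use the representative $w:\Omega\to[0,\infty]$ given by \eqref{eq:rep}. Lemma~\ref{L:green} and \eqref{eq:Ngrowth} imply
\begin{equation}\label{eq:basic}
\|w\|_{W^{1,4/3}}+\|w\|_2+\|\nu\|_2\lesssim1
\end{equation}
and
\begin{equation}\label{eq:U}
U\lesssim1+w\lesssim U\quad\mbox{in }\Omega'\Subset\Omega,\qquad\mbox{where}\quad U(x):=1+\int_\Omega\frac{h(y)}{|x-y|}\,dy.
\end{equation}
Moreover, \eqref{eq:green} gives $|G(x,y)-G(x',y)|\lesssim|x-x'|^\theta(|x-y|^{-1-\theta}+|x'-y|^{-1-\theta})$. Therefore
\begin{equation}\label{eq:holder}
|w(x)-w(x')|\lesssim|x-x'|^\theta\big(1+I(x)+I(x')\big),\qquad\mbox{where}\quad I(x):=\int_\Omega\frac{h(y)}{|x-y|^{1+\theta}}\,dy,
\end{equation}
whenever the right-hand side is finite.

\subsection{Weighted inequalities and compactness}

We use the convention $\nabla\log w=0$ on $\{w=0\}$.

\begin{lemma}\label{L:weight}
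Every solution of \eqref{eq:relaxed} has the following properties.
\begin{enumerate}
\item[(a)] For $\Omega'\Subset\Omega$ and all balls $B\subset\Omega'$ we have $\fint_B\nu\,\fint_B\nu^{-1}\lesssim1$.
\item[(b)] The momentum equation can be tested with every $\varphi\in V$ that has compact support in $\Omega$ and satisfies $\nu|D\varphi|^2\in L^1(\Omega)$.
\item[(c)] For every $\kappa>0$ there is $C_\kappa$, depending only on $\kappa$ and the data, such that
\begin{equation}\label{eq:hardy}
\|\zeta\nabla\log w\|_2\leq(2+\kappa)\|\nabla\zeta\|_2+C_\kappa\|\zeta\|_2\qquad\mbox{for all }\zeta\in W_0^{1,2}(\Omega).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The function $U$ is positive and superharmonic in $\R^3$, so $\fint_BU\leq8\inf_BU$ for every ball $B$. With $s:=\inf_Bw$, we deduce from \eqref{eq:U} that $\fint_B(1+w)\lesssim1+s$. By \eqref{eq:Ngrowth}, $\nu^{\pm1}\lesssim N(s)^{\pm1}\frac{1+w}{1+s}$ in $B$, and (a) follows.

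Property (a) says that $\nu$ is locally a Muckenhoupt $A_2$-weight. Hence the mollifications of $D\varphi$ converge in $L^2(\nu\,dx)$, see \cite[Chapter V]{Ste}. This proves (b).

For (c), we may assume $\zeta\in C_c^\infty(\Omega)$. Suppose first that $h$ is bounded, so that $w\in W^{2,6}$. Let $\delta>0$ and $A:=\|\zeta\nabla\log(w+\delta)\|_2$. Testing $Lw=h$ with $\zeta^2/(w+\delta)$ gives
\begin{equation}\label{eq:log}
A^2+\int_\Omega\frac{\zeta^2h}{w+\delta}\leq A\big(2\|\nabla\zeta\|_2+\|b\zeta\|_2\big)+\Lambda\|\zeta\|_2^2.
\end{equation}
Since $\|b\zeta\|_2\leq\|b\|_6\|\zeta\|_3\leq\kappa\|\nabla\zeta\|_2+C_\kappa\|\zeta\|_2$, the number $A$ is bounded by the right-hand side of \eqref{eq:hardy}. For general $h$, we keep $L$ fixed and apply this to the solutions with right-hand sides $\min\{h,m\}$. By Lemma~\ref{L:green} they are nonnegative and converge to $w$ in $W^{1,4/3}$. We let $m\to\infty$ and then $\delta\to0$, using Fatou's lemma.
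\end{proof}

\begin{lemma}\label{L:compact}
Let $B$ be a ball. Let $a_j\geq a_0>0$ and $a_j\to a$ in $L^2(B)$. Let $v_j$ be solenoidal, $v_j\rightharpoonup v$ in $W^{1,2}(B)$ and $\nabla v\in L^4_{\rm loc}(B)$. Suppose that $\|\sqrt{a_j}Dv_j\|_2$ and $\|F_j\|_{3/2}$ are bounded, and that
$$
\int_Ba_jDv_j:D\varphi=\int_BF_j\cdot\varphi
$$
for all compactly supported solenoidal $\varphi\in W^{1,2}(B)$ with $a_j|D\varphi|^2\in L^1(B)$. Then $\sqrt{a_j}Dv_j\to\sqrt aDv$ and $\nabla v_j\to\nabla v$ in $L^2_{\rm loc}(B)$.
\end{lemma}

\begin{proof}
We have $\sqrt{a_j}\to\sqrt a$ and $v_j\to v$ in $L^4(B)$. Hence $Z_j:=\sqrt{a_j}Dv_j\rightharpoonup\sqrt aDv$ in $L^2(B)$, and $a_jDv_j$ is bounded in $L^{4/3}(B)$. Let $B'\Subset B$ be a ball and let $0\leq\eta\in C_c^\infty(B')$. With $\mathcal B$ acting on $B'$, the field
$$
\varphi_j:=\eta(v_j-v)-\mathcal B\big(\nabla\eta\cdot(v_j-v)\big)
$$
is an admissible test function. Both $\varphi_j$ and $D\varphi_j-\eta(Dv_j-Dv)$ tend to zero in $L^4$. Thus
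$$
\int_B\eta\,Z_j:(Z_j-\sqrt{a_j}Dv)\to0.
$$
Since $\sqrt{a_j}Dv\to\sqrt aDv$ in $L^2(B')$, we obtain $\int\eta|Z_j|^2\to\int\eta a|Dv|^2$. So $Z_j$ converges strongly in $L^2_{\rm loc}(B)$. The same is then true for $Dv_j=Z_j/\sqrt{a_j}$ and, by Korn's inequality, for $\nabla v_j$.
\end{proof}

\section{Interior estimates and proof of Proposition~\ref{P:int}}

We begin with the region in which $w$ is not too large. Here we use only the continuity of $N$ and \eqref{eq:Ngrowth}.

\begin{lemma}\label{L:low}
Let $K\geq1$ and $\Omega'\Subset\Omega$. For every solution of \eqref{eq:relaxed}, the function $\min\{w,K\}$ has a representative with $\|\min\{w,K\}\|_{C^\theta(\Omega')}\lesssim1$.
\end{lemma}

\begin{proof}
For $B_r(x)\subset\Omega$ we set
$$
\Phi(x,r):=r^{\frac74}+\int_{B_r(x)}\big(|Z|^2+|\nabla u|^2\big).
$$

\step 1 Decay at one scale. We claim that there are $\tau\in(0,\frac14)$ and $\delta>0$, depending only on $K$ and the data, such that
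\begin{equation}\label{eq:decay}
r\leq\delta,\quad s\in[0,K],\quad\fint_{B_r(x)}|w-s|^2\leq\delta^2\qquad\Longrightarrow\qquad\Phi(x,\tau r)\leq\tau^{\frac32}\Phi(x,r).
\end{equation}
Fix $\tau$ and suppose that there is no such $\delta$. Then we find solutions $(u_j,w_j)$ of \eqref{eq:relaxed} with forces $f_j$, balls $B_{r_j}(x_j)$ and numbers $s_j\to s$ that violate \eqref{eq:decay} with $\delta=\frac1j$. Set $\lambda_j^2:=r_j^{-3}\Phi_j(x_j,r_j)\geq r_j^{-5/4}$ and, for $y\in B_1$,
$$
v_j(y):=\frac{1}{r_j\lambda_j}\Big(u_j(x_j+r_jy)-\fint_{B_{r_j}(x_j)}u_j\Big),\qquad a_j(y):=N\big(w_j(x_j+r_jy)\big).
$$
Then $\int_{B_1}(a_j|Dv_j|^2+|\nabla v_j|^2)\leq1$. Since $N$ is continuous and grows at most linearly, $a_j\to N(s)$ in $L^2(B_1)$. By Lemma~\ref{L:weight}(b), $v_j$ satisfies the equation of Lemma~\ref{L:compact} with
$$
F_j=\frac{r_j}{\lambda_j}f_j(x_j+r_j\,\cdot)-r_j\,u_j(x_j+r_j\,\cdot)\cdot\nabla v_j,\qquad\|F_j\|_{L^{3/2}(B_1)}\lesssim r_j^{\frac18}+r_j^{\frac12}\to0.
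$$
Along a subsequence, $v_j\rightharpoonup v$ in $W^{1,2}(B_1)$, and $v$ solves the homogeneous Stokes system with constant viscosity. In particular, $Dv$ and $\nabla v$ are biharmonic. Since $\int_{B_1}(N(s)|Dv|^2+|\nabla v|^2)\leq1$, the integrand is bounded in $B_{1/2}$ by an absolute constant. Lemma~\ref{L:compact} now yields
$$
\tau^{\frac32}\leq\limsup_{j\to\infty}\frac{\Phi_j(x_j,\tau r_j)}{\Phi_j(x_j,r_j)}\leq\tau^{\frac74}+C_0\tau^3
$$
with an absolute constant $C_0$. This is a contradiction if $\tau$ was chosen small enough.

\step 2 Counting the bad scales. Let $\Omega'\Subset\Omega''\Subset\Omega$. We claim that
\begin{equation}\label{eq:Ibound}
I(x)\lesssim1\qquad\mbox{for all $x\in\Omega''$ with $w(x)\leq K$.}
\end{equation}
Fix such a point and let $r_j:=\tau^j\min\{\delta,\frac12{\rm dist}(\Omega'',\partial\Omega)\}$ for $j\geq1$. Set
$$
s_j:=w_0H(x)+\int_{\Omega\setminus B_{2r_j}(x)}G(x,y)h(y)\,dy\in[0,K].
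$$
We use Minkowski's inequality in \eqref{eq:rep}, with the first bound in \eqref{eq:green} for $y\in B_{2r_j}(x)$ and the second one for all other $y$. This gives
$$
\omega_j:=\Big(\fint_{B_{r_j}(x)}|w-s_j|^2\Big)^{\frac12}\lesssim r_j+\int_\Omega\frac{r_j\,h(y)}{(r_j+|x-y|)^2}\,dy.
$$
Since $\sum_jr_j(r_j+t)^{-2}\lesssim t^{-1}$ for $t>0$, \eqref{eq:U} implies $\sum_j\omega_j\lesssim U(x)\lesssim1$. Hence the number of indices with $\omega_j>\delta$ is bounded. For these indices we use $\Phi(x,r_{j+1})\leq\Phi(x,r_j)$, and for all others we use \eqref{eq:decay}. We obtain
$$
\int_{B_{r_j}(x)}h\leq\Phi(x,r_j)\lesssim r_j^{\frac32}\qquad\mbox{for all }j\geq1.
$$
As $1+\theta<\frac32$, this proves \eqref{eq:Ibound}.

\step 3 Conclusion. By \eqref{eq:holder} and \eqref{eq:Ibound},
\begin{equation}\label{eq:sublevel}
|w(x)-w(x')|\lesssim|x-x'|^\theta\qquad\mbox{for all }x,x'\in\Omega''\cap\{w\leq K\}.
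\end{equation}
Consider a cube in $\Omega''$. On almost every segment in the cube parallel to a coordinate axis, the Sobolev function $w$ agrees almost everywhere with a continuous function $\tilde w$. This function satisfies \eqref{eq:sublevel} on the closure of $\{\tilde w<K\}$. If $\tilde w(x)<K\leq\tilde w(x')$, we replace $x'$ by the first point between $x$ and $x'$ at which $\tilde w=K$. It follows that $\min\{\tilde w,K\}$ satisfies \eqref{eq:sublevel} on the whole segment. Consequently, the mollifications of $\min\{w,K\}$ are uniformly H\"older continuous in smaller cubes. A covering argument finishes the proof.
\end{proof}

Next, we treat the region in which \eqref{eq:Kstar} applies.

\begin{lemma}\label{L:high}
Let $B_{4R}=B_{4R}(x_0)\subset\Omega''\Subset\Omega$. If a solution of \eqref{eq:relaxed} satisfies $w\geq K_*$ almost everywhere in $B_{4R}$, then $w\lesssim1$ in $B_{R/2}$.
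\end{lemma}

\begin{proof}
Set $B:=B_{2R}$ and let $\rho_\e$, $0<\e<R$, be standard mollifiers.

\step 1 Regularization of the viscosity. Define $\nu_\e:=\exp(\rho_\e*\log\nu)$ on $B_{3R}$. By \eqref{eq:Kstar} and Jensen's inequality, $|\nabla\log\nu_\e|^2\leq\gamma_*^2\,\rho_\e*|\nabla\log w|^2$. Fix $\gamma_1\in(\gamma_*,1)$. Applying \eqref{eq:hardy} to translates of $\zeta$, we obtain
\begin{equation}\label{eq:hardyeps}
\tfrac12\|\zeta\nabla\log\nu_\e\|_2\leq\gamma_1\|\nabla\zeta\|_2+C\|\zeta\|_2\qquad\mbox{for all }\zeta\in W_0^{1,2}(B).
\end{equation}
Jensen's inequality also gives $(\rho_\e*\nu^{-1})^{-1}\leq\nu_\e\leq\rho_\e*\nu$, and these three functions are comparable by Lemma~\ref{L:weight}(a). Hence, by the Cauchy--Schwarz inequality,
$$
\nu_\e^{-1}|\rho_\e*(\nu S)|^2+\nu_\e|\rho_\e*S|^2\lesssim\rho_\e*|Z|^2.
$$
Convergence almost everywhere and Vitali's theorem imply
\begin{equation}\label{eq:vitali}
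\nu_\e^{-\frac12}\rho_\e*(\nu S)\to Z\quad\mbox{and}\quad\nu_\e^{\frac12}\rho_\e*S\to Z\qquad\mbox{in }L^2(B).
\end{equation}

\step 2 Regularization of the velocity. By the Lax--Milgram lemma there is a solenoidal $z_\e\in W_0^{1,2}(B)$ such that $u_\e:=\rho_\e*u+z_\e$ solves the linear system
\begin{equation}\label{eq:oseen}
-\divv(\nu_\e Du_\e)+u\cdot\nabla u_\e+\nabla p_\e=f\qquad\mbox{in }B.
\end{equation}
We test \eqref{eq:oseen} and the mollified equation for $u$ with $z_\e$ and subtract. The result is
$$
\int_B\nu_\e|Dz_\e|^2=\int_B\big(\rho_\e*(\nu S)-\nu_\e\,\rho_\e*S\big):Dz_\e+\int_Bg_\e\cdot z_\e,
$$
where $g_\e:=f-u\cdot\nabla(\rho_\e*u)-\rho_\e*(f-u\cdot\nabla u)$ tends to zero in $L^{3/2}(B)$. By \eqref{eq:vitali} and the inequalities of Korn and Sobolev, $\sqrt{\nu_\e}Dz_\e\to0$ in $L^2(B)$. Therefore
$$
u_\e\to u\quad\mbox{in }W^{1,2}(B),\qquad Z_\e:=\sqrt{\nu_\e}Du_\e\to Z\quad\mbox{in }L^2(B).
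$$
In particular, by \eqref{eq:basic}, $\|Z_\e\|_2+\|\nabla u_\e\|_2+\|\nu_\e\|_2\lesssim1$ on $B$ for all small $\e$. As $\nu_\e$ is smooth, the interior Stokes estimates give first $\nabla u_\e\in L^3_{\rm loc}(B)$ and then $u_\e\in W^{2,2}_{\rm loc}(B)$.

\step 3 Second derivatives. Let $\eta$ be the square of a cut-off function in $C_c^\infty(B)$ that equals $1$ on $B_R$. Then $|\nabla(\eta^2)|+|\nabla^2(\eta^2)|\lesssim\eta$. We claim that
\begin{equation}\label{eq:Y}
Y:=1+\|\nabla(\eta Z_\e)\|_2\lesssim1.
\end{equation}
For smooth solenoidal $\psi$, the field $\varphi:=\curl(\eta^2\curl\psi)=-\eta^2\Delta\psi+\nabla(\eta^2)\times\curl\psi$ is solenoidal and satisfies
$$
\Big|D\varphi+\sum_j\partial_j(\eta^2\partial_jD\psi)\Big|\lesssim\eta\big(|\nabla^2\psi|+|\nabla\psi|\big).
$$
We test \eqref{eq:oseen} with $\varphi$, integrate by parts in the leading term, and let $\psi\to u_\e$ in $W^{2,2}_{\rm loc}(B)$. In view of \eqref{eq:bochner}, this gives
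\begin{align}\label{eq:cacc}
\|\eta\nabla Z_\e\|_2^2-\tfrac14\big\|\eta|Z_\e|\nabla\log\nu_\e\big\|_2^2\lesssim{}&\int_B\eta\sqrt{\nu_\e}\,|Z_\e|\big(|\nabla^2u_\e|+|\nabla u_\e|\big)\notag\\
&+\int_B\eta\big(|f|+|u||\nabla u_\e|\big)\big(\eta|\nabla^2u_\e|+|\nabla u_\e|\big).
\end{align}
By \eqref{eq:hardyeps} with $\zeta=\eta|Z_\e|$, the left-hand side is at least $(1-\gamma_1^2)Y^2-CY$.

To estimate the right-hand side, recall the pointwise bound $|\nabla^2u_\e|\lesssim|\nabla Du_\e|$ and note that $\sqrt{\nu_\e}\,\nabla Du_\e=\nabla Z_\e-\frac12Z_\e\otimes\nabla\log\nu_\e$. Using \eqref{eq:hardyeps} again, followed by the Sobolev inequality and interpolation, we find
$$
\|\eta\sqrt{\nu_\e}\,\nabla^2u_\e\|_2\lesssim Y,\qquad\|\eta\nabla u_\e\|_6\lesssim Y,\qquad\|\eta\nabla u_\e\|_3\lesssim Y^{\frac12}.
$$
Hence the right-hand side of \eqref{eq:cacc} is bounded by a constant times
$$
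\|Z_\e\|_2\big(Y+\|\sqrt{\nu_\e}\|_3Y\big)+\big(\|f\|_2+\|u\|_6Y^{\frac12}\big)Y\lesssim Y^{\frac32}.
$$
This proves \eqref{eq:Y}.

\step 4 Conclusion. Letting $\e\to0$ in \eqref{eq:Y}, we obtain $\|Z\|_{L^6(B_R)}\lesssim1$ and thus $\|h\|_{L^3(B_R)}\lesssim1$. Since $\|h\|_{L^1(\Omega)}\leq E$, the assertion follows from \eqref{eq:U}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:int}]
Let $\Omega'\Subset\Omega''\Subset\Omega$. By Lemma~\ref{L:low} there is $R>0$, depending only on the data and the subdomains, with the following property: for every $x_0\in\Omega'$, the ball $B_{4R}(x_0)$ lies in $\Omega''$ and the essential oscillation of $\min\{w,K_*+2\}$ on it is at most $1$. On such a ball, either $w\leq K_*+1$ almost everywhere or $w\geq K_*$ almost everywhere. In the second case we apply Lemma~\ref{L:high}. Thus $\|w\|_{L^\infty(\Omega')}\leq K$ for some $K\lesssim1$. Lemma~\ref{L:low} with this $K$ gives the H\"older estimate. Since $\Omega'$ was arbitrary, the bound on $\nabla u$ follows from Section~\ref{S:linear}.
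\end{proof}

\section{A priori estimate up to the boundary}

We now consider regular solutions of \eqref{eq:sys} with positive $k$. It is important that the following estimate does not depend on a lower bound for $k$, since we want to allow $k_0=0$ and the coefficients \eqref{eq:prandtl} are not differentiable at zero.

\begin{proposition}\label{P:bdry}
Let Assumption~\ref{ass} and \eqref{ass:2} hold. Let $(u,k)$ solve \eqref{eq:sys} with $u\in W^{2,q}(\Omega)$ and $w=W(k)\in W^{3,q}(\Omega)$ for all $q<\infty$, and let $w>0$ on $\overline\Omega$. With $E$ as in \eqref{eq:relaxed}, we have $\|w\|_{C^\theta(\overline\Omega)}\lesssim1$.
\end{proposition}

\begin{proof}
Set $M:=1+\max w$. Since $0\leq\gamma\leq\frac12$, we have
\begin{equation}\label{eq:numax}
\nu\lesssim M^{\frac12}\qquad\mbox{in }\Omega.
\end{equation}
We write $P$, $e$ and $\gamma$ for the compositions of these functions with $k$.

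\step 0 Tangential vector fields. Let $d$ be the distance to $\partial\Omega$. Choose $d_0>0$ such that $d$ is smooth on $\{d\leq3d_0\}$, and set $n:=\nabla d$ and $\nabla':=\nabla-n(n\cdot\nabla)$ there. Let $\chi:=\xi(d)^2$, where $\xi$ is smooth, $0\leq\xi\leq1$, $\xi=1$ on $[0,d_0]$ and $\xi=0$ on $[2d_0,\infty)$. With the standard basis $\mathbf e_1,\mathbf e_2,\mathbf e_3$ we define
$$
T_i:=n\times\mathbf e_i,\qquad X_i:=\chi T_i,
$$
and we identify vector fields with directional derivatives. These fields are solenoidal and tangent to the level sets of $d$, so that integration by parts along them produces no boundary terms. Moreover, $\sum_i|T_ig|^2=|\nabla'g|^2$. We set
$$
\phi_i:=X_i\log w,\qquad Q:=M+\sum_i\int_\Omega w|\nabla\phi_i|^2,\qquad Y^2:=1+\sum_i\int_\Omega|X_iS|^2.
$$
In Steps 1--4 we show that
\begin{equation}\label{eq:QY}
Q+Y^2\lesssim M.
\end{equation}
Below, $(X,\phi)$ stands for any of the pairs $(X_i,\phi_i)$. Since $w$ is constant on $\partial\Omega$, both $\phi$ and $X\phi$ vanish there. By \eqref{ass:2},
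\begin{equation}\label{eq:Xnu}
XP=X\nu=\gamma\nu\phi.
\end{equation}

\step 1 Lower order terms. We claim that
\begin{equation}\label{eq:lot}
\int_\Omega\chi\frac{|\nabla'w|^2}w\lesssim M^{\frac12}Q^{\frac12},\qquad\int_\Omega|u|^2\frac{|\nabla w|^2}w\lesssim M,\qquad\int_\Omega|\phi||\nabla w|\lesssim M^{\frac14}Q^{\frac14}.
\end{equation}
The first integral equals $\sum_i\int\phi_iT_iw=-\sum_i\int wT_i\phi_i$, and we apply the Cauchy--Schwarz inequality. The second bound follows from \eqref{eq:hardy} with $\zeta=|u|$. For the third one, note that
$$
\int_\Omega\sqrt w\,\phi^2=2\int_\Omega\phi\,X\sqrt w=-2\int_\Omega\sqrt w\,X\phi\lesssim Q^{\frac12}.
$$
Next, we test the equation for $k$ with $\sqrt w-\sqrt{w_0}$. The convective term vanishes because $(\sqrt w-\sqrt{w_0})\nabla k$ is a gradient. With \eqref{eq:basic} we obtain
$$
\frac12\int_\Omega\frac{|\nabla w|^2}{\sqrt w}=\int_\Omega(P|S|^2-e)(\sqrt w-\sqrt{w_0})\lesssim M^{\frac12}.
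$$
The last two estimates imply the third bound in \eqref{eq:lot}.

\step 2 The equation for $k$. We claim that
\begin{equation}\label{eq:heat}
\int_\Omega w|\nabla\phi|^2-\int_\Omega\Big(2P\phi\,S:XS+\big(\gamma\nu-\tfrac12P\big)\phi^2|S|^2\Big)\lesssim M^{\frac14}Q^{\frac34}.
\end{equation}
We apply the functional $\mathcal I[g]:=-\int_\Omega g\,(X\phi+\frac12\phi^2)$ to the equation $-\Delta w=P|S|^2-u\cdot\nabla k-e$. By an integration by parts and \eqref{eq:Xnu}, $\mathcal I[P|S|^2]$ equals the second integral in \eqref{eq:heat}.

With $A:=\nabla X+(\nabla X)^T$ we have
$$
\nabla w\cdot\nabla(X\phi)+\nabla(Xw)\cdot\nabla\phi=X(\nabla w\cdot\nabla\phi)+A\nabla w\cdot\nabla\phi.
$$
Since $Xw=w\phi$, it follows that
$$
\mathcal I[-\Delta w]=-\int_\Omega\nabla w\cdot\nabla\big(X\phi+\tfrac12\phi^2\big)=\int_\Omega w|\nabla\phi|^2-\int_\Omega A\nabla w\cdot\nabla\phi.
$$
The last term requires care, because $\int|\nabla w|^2/w$ need not stay bounded as $w_0\to0$. From $X\cdot n=0$ and $(n\cdot\nabla)n=0$ we get $An\cdot n=0$. Define the smooth antisymmetric matrix field $J$ by
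$$
Jz:=(An\cdot z)\,n-(n\cdot z)\,An,\qquad z\in\R^3.
$$
Then $(A+J)n=0$ and $|A+J|\lesssim\sqrt\chi$, so that $|(A+J)\nabla w|\lesssim\sqrt\chi\,|\nabla'w|$. By antisymmetry, $|\divv(J\nabla w)|\lesssim|\nabla w|$. Hence, by \eqref{eq:lot},
$$
\Big|\int_\Omega A\nabla w\cdot\nabla\phi\Big|=\Big|\int_\Omega(A+J)\nabla w\cdot\nabla\phi+\int_\Omega\phi\divv(J\nabla w)\Big|\lesssim M^{\frac14}Q^{\frac34}.
$$

For the remaining terms we use $|\nabla k|+k|\phi|\lesssim|\nabla w|$, $e\leq\Lambda w$, $w\phi^2\leq\chi|\nabla'w|^2/w$ and \eqref{eq:lot}:
\begin{align*}
|\mathcal I[u\cdot\nabla k]|&=\Big|\int_\Omega(u\cdot\nabla k)X\phi-\int_\Omega k\phi\,u\cdot\nabla\phi\Big|\lesssim\int_\Omega|u||\nabla w||\nabla\phi|\lesssim M^{\frac12}Q^{\frac12},\\
|\mathcal I[e]|&\lesssim\int_\Omega\big(w|\nabla\phi|+w\phi^2\big)\lesssim M^{\frac12}Q^{\frac12}.
\end{align*}
As $M\leq Q$, estimate \eqref{eq:heat} follows.

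\step 3 The equation for $u$. We claim that
\begin{equation}\label{eq:mom}
\int_\Omega\big(\nu|XS|^2+\gamma\nu\phi\,S:XS\big)\lesssim M^{\frac14}Y+Y^{\frac74}.
\end{equation}
To avoid the pressure, we use the Lie derivative $\mathcal L\psi:=X\psi-\psi\cdot\nabla X$, which maps $V\cap W^{2,2}$ into $V$. We have $D\mathcal L\psi=XD\psi+\mathcal R\psi$, where $\mathcal R$ is a linear differential operator of first order with smooth coefficients. Set $v:=\mathcal Lu$. Then $\|v\|_2\lesssim1$, and $\|\nabla v\|_2\lesssim Y$ by Korn's inequality. Since $|X\nabla u-\nabla v|\lesssim|\nabla u|+|u|$, we also have
\begin{equation}\label{eq:v}
\|X\nabla u\|_2+\|X\mathcal Ru\|_2+\|\mathcal Rv\|_2+\|\mathcal Lv\|_2\lesssim Y,\qquad\|v\|_4+\|Xu\|_4\lesssim Y^{\frac34}.
\end{equation}

Let $\psi\in C_c^\infty(\Omega,\R^3)$ be solenoidal. Testing the momentum equation with $\mathcal L\psi$ gives
$$
\int_\Omega X(\nu S):D\psi=\int_\Omega\nu S:\mathcal R\psi-\int_\Omega(f-u\cdot\nabla u)\cdot\mathcal L\psi.
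$$
By density, we may take $\psi=v$. As $Dv=XS+\mathcal Ru$, we obtain
$$
\int_\Omega X(\nu S):XS=\int_\Omega\nu S:(\mathcal Rv+X\mathcal Ru)-\int_\Omega f\cdot\mathcal Lv+\int_\Omega(u\cdot\nabla u)\cdot\mathcal Lv.
$$
By \eqref{eq:Xnu}, the left-hand side is the integral in \eqref{eq:mom}. By \eqref{eq:numax}, $\|\nu S\|_2\lesssim M^{1/4}$, so the first two terms on the right are bounded by $CM^{1/4}Y$. In the last term we integrate by parts along $X$ and use \eqref{eq:v}:
$$
\Big|\int_\Omega(u\cdot\nabla u)\cdot\mathcal Lv\Big|\lesssim\big(\|Xu\|_4\|\nabla u\|_2+\|u\|_4\|X\nabla u\|_2+\|u\|_4\|\nabla u\|_2\big)\|v\|_4\lesssim Y^{\frac74}.
$$
This proves \eqref{eq:mom}.

\step 4 The cancellation. By \eqref{ass:2} and $P\leq\nu$, the function $\sigma:=\frac P{2\nu}-\gamma$ takes values in $[0,\frac12]$. We add four times \eqref{eq:mom} to \eqref{eq:heat}. The terms containing $S$ combine to
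$$
\nu\big(4|XS|^2-4\sigma\phi\,S:XS+\sigma\phi^2|S|^2\big)=4(1-\sigma)\nu|XS|^2+\sigma\nu|2XS-\phi S|^2\geq2\nu|XS|^2.
$$
Summing over $i$ and using $\inf\nu>0$, we arrive at
$$
Q+Y^2\lesssim M+M^{\frac14}Q^{\frac34}+M^{\frac14}Y+Y^{\frac74}.
$$
Young's inequality gives \eqref{eq:QY}.

\step 5 Sobolev inequality on parallel surfaces. For $0<t<d_0$ let $\Sigma_t:=\{d=t\}$. These are smooth closed surfaces. Uniformly in $t$, we have $W^{1,2}(\Sigma_t)\subset L^{20}(\Sigma_t)$ and
$$
\sup_{x\in\R^3}\int_{\Sigma_t}|x-y|^{-\frac{17}9}\,d\mathcal H^2(y)\lesssim1.
$$
By \eqref{eq:numax}, the coarea formula and \eqref{eq:QY},
$$
\int_0^{d_0}\|Z\|_{L^{20}(\Sigma_t)}^2\,dt\lesssim M^{\frac12}\int_{\{d<d_0\}}\big(|S|^2+|\nabla'S|^2\big)\lesssim M^{\frac32}.
$$
We write $|Z|^2=|Z|^{3/4}|Z|^{5/4}$ and apply H\"older's inequality, first on $\Sigma_t$ with exponents $\frac83,16,\frac{16}9$ and then in $t$. For every $x\in\Omega$ this gives
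\begin{align*}
\int_{\{d<d_0\}}\frac{|Z(y)|^2}{|x-y|^{\frac{17}{16}}}\,dy&\lesssim\int_0^{d_0}\|Z\|_{L^2(\Sigma_t)}^{\frac34}\|Z\|_{L^{20}(\Sigma_t)}^{\frac54}\,dt\\
&\leq\|Z\|_{L^2(\Omega)}^{\frac34}\Big(\int_0^{d_0}\|Z\|_{L^{20}(\Sigma_t)}^2\,dt\Big)^{\frac58}\lesssim M^{\frac{15}{16}}.
\end{align*}
By Proposition~\ref{P:int}, $\|Z\|_{L^6(\{d\geq d_0\})}\lesssim1$. Since $1+\theta=\frac{17}{16}$, we conclude that $\sup_\Omega I\lesssim M^{15/16}$. On the other hand, $M\lesssim1+\sup_\Omega I$ by \eqref{eq:rep} and \eqref{eq:green}. Thus $M\lesssim1$ and $\sup_\Omega I\lesssim1$, and \eqref{eq:holder} finishes the proof.
\end{proof}

\section{Proof of Theorems~\ref{T:1} and \ref{T:2}}

\begin{proof}[Proof of Theorem~\ref{T:1}(ii)]
A weak solution satisfies \eqref{eq:relaxed} with $h=P(k)|Du|^2$. By Proposition~\ref{P:int}, $w\in C^\theta_{\rm loc}(\Omega)$ and $u\in W^{1,6}_{\rm loc}(\Omega)$. Hence $h\in L^3_{\rm loc}(\Omega)$ and $b\in L^\infty_{\rm loc}(\Omega)$, and elliptic regularity gives $w\in W^{2,3}_{\rm loc}(\Omega)$. Since $w\geq0$ and $Lw\geq0$, the strong maximum principle shows that either $w\equiv0$ or $w>0$ in $\Omega$. In the first case, $u$ solves the Navier--Stokes equations with constant viscosity. In the second case, all coefficients are smooth on the range of $k$. In both cases, smoothness for smooth $f$ follows by applying the interior estimates for the Stokes system and the Laplacian in turn.
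\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}(i) and Theorem~\ref{T:2}]
For $m\in\mathbb N$, set $f_m:=f\mathbf 1_{\{|f|\leq m\}}$ and $w_{0,m}:=W(k_0+\frac1m)$. We set $\Theta_m(s):=s$ if \eqref{ass:2} holds, and $\Theta_m(s):=\min\{s,m\}$ otherwise.

\step 1 Approximate solutions. Fix $m$. Let $\mathcal X$ be the Banach space of pairs $(\bar u,\bar w)\in C^\theta(\overline\Omega,\R^3)\times C^\theta(\overline\Omega)$ with $\divv\bar u=0$. Given $t\in[0,1]$ and $(\bar u,\bar w)\in\mathcal X$, we put $\bar k:=W^{-1}(\bar w_+)$ and solve successively the linear problems
\begin{align*}
-\divv(\nu(\bar k)Du)+\bar u\cdot\nabla u+\nabla p&=tf_m,&&u\in V,\\
-\Delta w&=\Theta_m\big(P(\bar k)|Du|^2\big)-te(\bar k)-\divv(\bar ku),&&w\in w_{0,m}+W_0^{1,2}(\Omega).
\end{align*}
By the energy estimate, \eqref{eq:stokes} and the $L^q$-theory of the Laplacian, the map $\mathcal T(t,\bar u,\bar w):=(u,w)$ sends bounded sets to bounded subsets of $W^{1,6}(\Omega)\subset C^{1/2}(\overline\Omega)$. Hence $\mathcal T:[0,1]\times\mathcal X\to\mathcal X$ is compact. It is continuous into $W^{1,2}$ by the energy estimates for differences, and thus continuous into $\mathcal X$. Moreover, $\mathcal T(0,\cdot)\equiv(0,w_{0,m})$. By the Leray--Schauder theorem \cite[Theorem 11.6]{GT}, $\mathcal T(1,\cdot)$ has a fixed point provided that the fixed points of $\mathcal T(t,\cdot)$ are bounded in $\mathcal X$ uniformly in $t$.

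Let $(u,w)$ be such a fixed point and $k:=W^{-1}(w_+)$. Testing with $w_-$ and using $e(0)=0$, we see that $w\geq0$. Testing the momentum equation with $u$ gives $\int\nu|S|^2\leq C\|f\|_2^2$. Thus $(u,w)$ satisfies \eqref{eq:relaxed} with force $tf_m$ and with a number $E$ that is independent of $t$ and $m$. By Lemma~\ref{L:green}, $w\geq w_{0,m}H>0$ on $\overline\Omega$.

If $\Theta_m$ is the truncation, then $h\leq m$, and $w$ is bounded in $C^\theta(\overline\Omega)$ by \eqref{eq:rep} and \eqref{eq:holder}. Now suppose that \eqref{ass:2} holds. Since $f_m$ is bounded and the coefficients are smooth on the range of $k$, we obtain successively $u,w\in W^{1,q}$, $w\in W^{2,q}$, $u\in W^{2,q}$ and $w\in W^{3,q}$ for all $q<\infty$. Proposition~\ref{P:bdry}, applied with $tf_m$ and $te$ in place of $f$ and $e$, gives
\begin{equation}\label{eq:uniform}
\|w\|_{C^\theta(\overline\Omega)}\leq C\qquad\mbox{with $C$ independent of $t$ and $m$.}
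\end{equation}
In both cases, $u$ is bounded in $W^{1,6}(\Omega)$ uniformly in $t$ by Section~\ref{S:linear}. We obtain a fixed point $(u_m,w_m)$ of $\mathcal T(1,\cdot)$ and set $k_m:=W^{-1}(w_m)$.

\step 2 Passage to the limit. By \eqref{eq:basic} and Proposition~\ref{P:int}, along a subsequence,
$$
u_m\rightharpoonup u\quad\mbox{in $V$ and in $W^{1,6}_{\rm loc}(\Omega)$},\qquad w_m\to w\quad\mbox{weakly in $W^{1,\frac43}(\Omega)$ and locally uniformly}.
$$
Set $k:=W^{-1}(w)$. Lemma~\ref{L:compact}, with $F_m=f_m-u_m\cdot\nabla u_m$, shows that $\nabla u_m\to\nabla u$ in $L^2_{\rm loc}(\Omega)$. Consequently,
$$
h_m:=\Theta_m\big(P(k_m)|Du_m|^2\big)\to P(k)|Du|^2\qquad\mbox{in }L^1_{\rm loc}(\Omega).
$$
We can therefore pass to the limit in both equations. The boundary conditions are preserved under weak convergence, and $\nu(k)|Du|^2\in L^1(\Omega)$ by Fatou's lemma. Hence $(u,k)$ is a weak solution of \eqref{eq:sys}.

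\step 3 Positivity. Suppose that $P(s)/s\to\infty$ as $s\to0$ and that $k\equiv0$. For $\zeta\in C_c^\infty(\Omega)$, inequality \eqref{eq:log} shows that $\int\zeta^2h_m/w_m$ is bounded uniformly in $m$. On the other hand, $P(k_m)/w_m\to\infty$ and $m/w_m\to\infty$ in $\Omega$. Along a subsequence, we thus have $h_m/w_m\to\infty$ almost everywhere on $\{Du\neq0\}$. By Fatou's lemma, $Du=0$. Then $u=0$, and $f$ is a gradient. If $f$ is not a gradient, it follows that $k\not\equiv0$, and so $k>0$ in $\Omega$ by Theorem~\ref{T:1}(ii). This completes the proof of Theorem~\ref{T:1}.

\step 4 Regularity up to the boundary. If \eqref{ass:2} holds, then $w\in C^\theta(\overline\Omega)$ by \eqref{eq:uniform}, and $u\in W^{1,6}(\Omega)$ by Section~\ref{S:linear}. Hence $h\in L^3(\Omega)$ and $b\in L^\infty(\Omega)$, so that $w\in W^{2,3}(\Omega)$. If $k_0>0$, then $w\geq W(k_0)H>0$ on $\overline\Omega$, and the coefficients are smooth on the range of $k$. For $f\in C^\infty(\overline\Omega)$, the global estimates for the Stokes system and the Laplacian then give $u,k\in C^\infty(\overline\Omega)$.
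\end{proof}

\end{document}
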